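\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{exam}[Theo]{Example}
\newtheorem{conv}[Theo]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[Theo]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}^{1,\mathrm{an}}_F}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dT}{\frac{\mathrm{d}}{\mathrm{d}T}}
\newcommand{\du}{\frac{\mathrm{d}}{\mathrm{d}u}}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\epsilon}{\varepsilon}
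\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Spectrum of $p$-adic differential equations on curves]{Spectrum of $p$-adic linear differential equations on curves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Azzouz describes the Berkovich spectrum of a $p$-adic differential module at a point of type (2) or (3) of a quasi-smooth curve. The spectrum is a finite union of $\ZZ_p$-orbits, the module splits accordingly, and the orbits determine the spectral radii of convergence. We give a short proof of the full statement, including the case of the affine line. The argument takes place at the given point and rests on a contraction argument and Cramer's rule. It uses no variation theory, no functional calculus and no earlier decomposition theorem. Azzouz's theorem on the approximation of the connection follows as a corollary.
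\end{abstract}
\maketitle

\section{Introduction}

The radii of convergence on the generic disk are the basic numerical invariants of a $p$-adic differential module. The smallest one is governed by the spectral norm of the connection, so it is natural to ask what the whole spectrum says about the others. T.~A.~Azzouz answered this question for the affine line in \cite{Azz24}, and for quasi-smooth curves in \cite{Azz23}. The purpose of this paper is to prove the second result, which contains the first, by a direct argument.

We first describe the setting. The field $F$ is complete, ultrametric and algebraically closed, of characteristic $0$ and residue characteristic $p>0$, and $\omega=|p|^{1/(p-1)}$. For $c\in F$ and $r\geq 0$, the point $x_{c,r}$ of the Berkovich line $\AF$ is the sup-norm on the closed disk $D^+(c,r)$, so that $x_{c,0}=c$.

Let $x$ be a point of type (2) or (3) of a quasi-smooth $F$-analytic curve. To a branch $b$ out of $x$ (possibly missing from the curve), \cite{Azz23} attaches the following data, by means of \cite[Theorem~3.12]{PP15}:
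\begin{itemize}
\item a finite \'etale morphism $\Psi_b$ from an affinoid curve containing $x$ to an affinoid domain of the line with coordinate $T$, such that $\Psi_b^{-1}(\Psi_b(x))=\{x\}$; its degree $N$ is prime to $p$, and is $1$ if $x$ is of type (3);
\item a center $c_b\in F$ of an annulus representing $\Psi_b(b)$, so that $\Psi_b(x)=x_{c_b,\rho}$ for some $\rho>0$;
\item the function $t=\Psi_b^{\#}(T-c_b)$ and the bounded derivation $d_b=N t\,\Psi_b^*(\dT)$ of $\HH(x)$.
\end{itemize}
We write $\phi_b$ for the map $T-c_b\mapsto (T-c_b)^p$. The spectrum $\Sigma(M)\subset\AF$ of a differential module $(M,\nabla)$ over $(\HH(x),d_b)$ is the Berkovich spectrum of the bounded $F$-linear operator $\nabla$. Finally, we put $\delta(a)=\inf_{j\in\ZZ}|a-j|$, and
\begin{equation}\label{eq:R}
\cR(0)=1,\qquad
\cR(\rho)=\Bigl(\frac{|p|^n\omega}{\rho}\Bigr)^{1/p^n}\quad\text{for }\rho>0,
\end{equation}
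where $n$ is the least element of $\NN=\{0,1,\dots\}$ such that $|p|^n\leq\rho$.

\begin{Theo}[{Azzouz, \cite[Theorem~1.3]{Azz23}}]\label{thm:main}
Let $(M,\nabla)$ be a nonzero differential module over $(\HH(x),d_b)$.
\begin{enumerate}[label=(\roman*)]
\item The set $\Sigma(M)$ is a disjoint union of orbits $z_1+\ZZ_p,\dots,z_\nu+\ZZ_p$, with $\nu\geq1$. Each $z_i=x_{c_i,r_i}$ either lies in $F$ or has the same type as $x$.
\item There is a unique decomposition $M=\bigoplus_{i}M_{z_i}$ into differential submodules such that $\Sigma(M_{z_i})=z_i+\ZZ_p$.
\item For every $a\in F$, all the spectral radii of $(M_{z_i},\nabla-a)$ are equal to
\[\cR\bigl(\max(r_i,\delta(a-c_i))\bigr).\]
\item Let $l\in\NN$ satisfy $|p|^l<r_i$, and let $P$ be any differential polynomial associated to $(\phi_b^l\circ\Psi_b)_*M_{z_i}$ for the derivation $Np^l(T-c_b)\dT$. The image in $\AF$ of the set of roots of the commutative polynomial $P$ is
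\[z_i+\ZZ_p=\{x_{c_i+j,r_i};\ 0\leq j<p^l\}.\]
\end{enumerate}
\end{Theo}

The statement in \cite{Azz23} has ten items. Remark~\ref{rem:items} recovers each of them from the four above.

The only earlier proof we know of has three stages. The case of the line is the main theorem of \cite{Azz24}. It is carried to $x$ along a branch by studying the variation of the spectrum, which relies on the continuity and piecewise log-affinity of the radii \cite{PP15} and on the decomposition theorems of \cite{Rob75,PP13}. This treats modules that extend to a neighborhood of $x$. The others are reached by approximation, through a continuity theorem for spectra proved with Berkovich's Cauchy integral.

None of these results is used here. Our proof runs as follows.
\begin{itemize}
\item For each $l$, we write $\HH(x)=L_l[t]$, where $L_l$ is a subfield on which $d_b$ has norm at most $|p|^l$. Over $L_l$ the connection is linear up to an error of size $|p|^l$.
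\item Over $L_l$, the module is a direct sum of pieces indexed by points $w\in\AF$. On the piece indexed by $w$, the operator $\nabla-a$ multiplies the norm of every vector by $|w-a|$, whenever this number exceeds $|p|^l$. One norm serves for all $a\in F$.
\item Multiplication by $t$ moves $w$ to $w+N$, which gives the orbits and the decomposition. The Taylor coefficients of the solutions are computed by products of operators $\nabla-j$, which gives the radii.
\end{itemize}

\begin{exam}
Take $x=x_{0,1}$, $d_b=T\dT$ and $M=\HH(x)$. Then $L_l$ is the closure of $F(T^{p^l})$, and the pieces are the lines $T^jL_l$ for $0\leq j<p^l$. On $T^jL_l$ we have $\nor{\nabla-j}\leq|p|^l$, and the corresponding point is $x_{j,|p|^l}$. As $l$ grows, these points accumulate on the spectrum $\ZZ_p$.
\end{exam}

The same pieces give the approximation theorem of \cite{Azz23}, which now becomes a consequence of Theorem~\ref{thm:main} instead of a step in its proof.

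\begin{Theo}[{Azzouz, \cite[Theorem~1.6]{Azz23}}]\label{thm:approx}
In the situation of Theorem~\ref{thm:main}, let $(\nabla_k)_{k\in\NN}$ be connections on $M$ over $(\HH(x),d_b)$ that converge to $\nabla$ in operator norm. For $k$ large, there are decompositions $(M,\nabla_k)=\bigoplus_{i=1}^\nu M_{k,i}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\dim M_{k,i}=\dim M_{z_i}$;
\item if $r_i>0$, then $\Sigma(M_{k,i})=z_i+\ZZ_p$;
\item if $r_i=0$ and $\eta>0$, then $\Sigma(M_{k,i})$ lies in the union of the open disks $D^-(c_i+j,\eta)$, $j\in\NN$, for all sufficiently large $k$.
\end{enumerate}
\end{Theo}

Several of the ideas below come from earlier work. Making the derivation small by a Frobenius map goes back to Christol and Dwork \cite{CD94} and Kedlaya \cite[Chapter~10]{Ked10}, and our fields $L_l$ play the role of the Frobenius subfields of Kedlaya and Xiao \cite[\S1.4]{KX10}. The idea of combining this device with a comparison between the spectrum and the roots of a differential polynomial is Azzouz's \cite{Azz24}. Lemma~\ref{lem:count} is a form of the Newton polygon theorems of Robba \cite{Rob80} and Young \cite{You92}, proved in the manner of the Poincar\'e--Perron theorem on recurrences. Theorem~\ref{thm:dec} is a version, for all centers $a$ at once, of the decomposition by spectral norm in \cite[Theorem~6.6.1]{Ked10}. What we add is the use of a single norm adapted to all the operators $\nabla-a$ (Definition~\ref{def:conc}), from which the spectrum, the splitting and the radii are read off directly.

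We quote only two results beyond basic valuation theory and the Banach--Steinhaus theorem: a spectrum is nonempty and compact, and cyclic vectors exist. The results of \cite{Azz23} on variation along segments, controlling graphs and decomposition over a neighborhood of $x$ are not needed, and we do not reprove them.

Section~\ref{sec:prel} fixes notation and constructs the fields $L_l$. Section~\ref{sec:small} studies differential modules over them. Section~\ref{sec:main} proves the two theorems.

\section{Preliminaries}\label{sec:prel}

\subsection{Points of the affine line}
Let $S$ be the coordinate on the line $\AF$ that contains the spectra. For $z\in\AF$ and $a\in F$ we write $|z-a|$ for $|(S-a)(z)|$. Thus $|x_{c,r}-a|=\max(r,|c-a|)$. Since $F$ is algebraically closed, the functions $z\mapsto|z-a|$ separate points and define the topology. We put
\[r(z)=\inf_{a\in F}|z-a|,\qquad \delta(z)=\inf_{j\in\ZZ}|z-j|.\]
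As $F$ is complete, $r(z)=0$ only for $z\in F$. The images of $z$ under translation by $a$ and under change of sign are written $z+a$ and $-z$. An element $\lambda$ of a valued extension of $F$ defines a point $\pi(\lambda)$, with $|\pi(\lambda)-a|=|\lambda-a|$.

For $l\in\NN$, the \emph{truncation} $\tau_l(z)$ is the point defined by
\[|\tau_l(z)-a|=\max(|p|^l,|z-a|)\qquad(a\in F).\]
It equals $z$ if $r(z)\geq|p|^l$. Otherwise it equals $x_{c,|p|^l}$, for any $c$ with $|z-c|<|p|^l$. In particular,
\begin{equation}\label{eq:big}
\tau_l^{-1}(w)=\{w\}\qquad\text{if }r(w)>|p|^l.
\end{equation}
Truncation commutes with translations, $\tau_l(z+\ZZ_p)=\tau_l(z)+\ZZ$, and $\tau_l\circ\tau_{l'}=\tau_l$ for $l'\geq l$.

\begin{Lem}\label{lem:sep}
If $y\notin z+\ZZ_p$, then $\tau_l(y)\notin\tau_l(z)+\ZZ$ for all large $l$.
\end{Lem}

\begin{proof}
Suppose that $\tau_l(y)=\tau_l(z+j_l)$ with $j_l\in\ZZ$ for infinitely many $l$. Along a subsequence, $j_l$ tends to some $j\in\ZZ_p$. In the limit, $|y-a|=|z+j-a|$ for all $a\in F$, so $y=z+j$.
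\end{proof}

\subsection{The field $\HH(x)$ and its subfields}
From now on $K=\HH(x)$ and $d=d_b$, and $K_l$ is the closure of $F(t^{p^l})$ in $K$. By the choice of $\Psi_b$ and $c_b$, the absolute value on $F[t]$ is a Gauss norm, $dt=Nt$, and $[K:K_0]=N$.

The substitution $T-c_b\mapsto t^{p^l}$ identifies $\HH(\phi_b^l(\Psi_b(x)))$ with $K_l$, and $Np^l(T-c_b)\dT$ with $d$. The push-forward in Theorem~\ref{thm:main}(iv) is therefore restriction of scalars from $K$ to $K_l$.

\begin{Lem}\label{lem:fields}
For every $l\in\NN$ there is a finite extension $L_l$ of $K_l$ inside $K$ such that $K=L_l[t]$, both $K_l$ and $L_l$ are stable under $d$, and $|df|\leq|p|^l|f|$ for all $f\in L_l$.
\end{Lem}

\begin{proof}
Put $q=p^l$. Since $d(t^{qk})=Nqk\,t^{qk}$, stability and the inequality hold on $F[t^q]$. They pass to $F(t^q)$ by the quotient rule, and to $K_l$ by continuity. The field $K_l[t]$ is finite over $K_l$, hence complete, hence equal to $K_0$. If $N=1$, we take $L_l=K_l$.

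If $N>1$, then $x$ is of type (2), so $|K^\times|=|F^\times|$. By Ostrowski's theorem, the defect of $K/K_0$ is a power of $p$ dividing $N$, so it is $1$. Thus the residue extension $\widetilde K/\widetilde K_0$ has degree $N$, and is separable. Let $\alpha$ be a generator. By separability, $\alpha^q$ is a generator too, and its minimal polynomial is obtained from that of $\alpha$ by raising the coefficients to the power $q$. These powers lie in $\widetilde K_l$, because $\widetilde K_0$ is generated over $\widetilde F$ by the residue of $t/\gamma$, where $\gamma\in F$ and $|\gamma|=|t|$.

Lift this polynomial to a monic polynomial $H=\sum h_iS^i$ over the valuation ring of $K_l$. Hensel's lemma gives a root $\theta\in K$ lifting $\alpha^q$, and $|H'(\theta)|=1$. Put $L_l=K_l(\theta)$. Then $1,\theta,\dots,\theta^{N-1}$ is an orthonormal basis both of $K$ over $K_0$ and of $L_l$ over $K_l$. In particular $K=L_l[t]$. The relation $H'(\theta)\,d\theta=-\sum(dh_i)\theta^i$ shows that $d\theta\in L_l$ and $|d\theta|\leq|q|$. The Leibniz rule completes the proof.
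\end{proof}

\begin{Lem}\label{lem:type}
If $\lambda\in K^{alg}\setminus F$, then $\pi(\lambda)$ has the same type as $x$.
\end{Lem}

\begin{proof}
By continuity of roots, $F(t)^{alg}$ is dense in $K_0^{alg}=K^{alg}$. Choose $\lambda'\in F(t)^{alg}$ with $|\lambda-\lambda'|<r(\pi(\lambda))$. Then $\pi(\lambda')=\pi(\lambda)$ and $\lambda'\notin F$, so $F(\lambda')$ and $F(t)$ have the same algebraic closure. Type (2) means that the residue field is transcendental over $\widetilde F$, and type (3) that the value group is not torsion over $|F^\times|$. Neither condition is affected by algebraic extension or completion.
\end{proof}

\subsection{Differential modules and their spectra}
Let $L$ be one of the fields $K$, $K_l$, $L_l$. A differential module $(V,\nabla)$ over $(L,d)$ is always finite dimensional. All $L$-vector space norms on $V$ are equivalent, and they make $V$ an $F$-Banach space. The dual $V^*$ carries the connection $\nabla^*\psi=d\circ\psi-\psi\circ\nabla$.

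Let $n=\dim V$. Since $L$ has characteristic $0$ and $d\neq0$ on $L$, there is a \emph{cyclic vector}, that is, a vector $v$ such that $v,\nabla v,\dots,\nabla^{n-1}v$ is a basis \cite[Theorem~5.4.2]{Ked10}. The \emph{associated polynomial} is the monic polynomial $P=\sum_{i=0}^n f_iS^i\in L[S]$ such that $\sum f_i\nabla^iv=0$. Its roots are taken in $K^{alg}$ and counted with multiplicity. For $a\in F$, the vector $v$ is also cyclic for $\nabla-a$, with polynomial $P(S+a)$.

Let $\cL_F(V)$ be the Banach algebra of bounded $F$-linear endomorphisms of $V$. The spectrum $\Sigma(V)=\Sigma(V,\nabla)$ consists of the points $z$ such that $\nabla\otimes1-1\otimes S(z)$ is not invertible in $\cL_F(V)\hat\otimes_F\HH(z)$. For $V\neq0$ it is nonempty and compact \cite[Theorem~7.1.2]{Ber90}. It is unchanged by isomorphisms, and by restriction of scalars from $K$ to $K_l$ or $L_l$. Moreover
\begin{equation}\label{eq:sum}
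\Sigma(V,\nabla+a)=\Sigma(V,\nabla)+a,\qquad\Sigma(V\oplus V')=\Sigma(V)\cup\Sigma(V'),
\end{equation}
the second formula because a block diagonal element is invertible exactly when its blocks are. For $z\in\Sigma(V)$ and $a\in F$, the geometric series gives
\begin{equation}\label{eq:geom}
\nor{(\nabla-a)^{-1}}^{-1}\leq|z-a|\leq\nor{\nabla-a},
\end{equation}
where the first inequality applies when $\nabla-a$ is invertible.

\subsection{The spectral radii of convergence}
Let $\Omega$ be a complete algebraically closed extension of $K$. The radii at $x$ are defined on the generic disk, which $\Psi_b$ identifies with the disk $|T-c_b-t|<|t|$ over $\Omega$ (see \cite[\S2.1]{Azz23} and \cite[\S3.1]{PP13}). Since $|N|=1$, the substitution $T-c_b=t(1+u)^N$ identifies it with the unit disk $|u|<1$ and preserves normalized radii. In this coordinate, Taylor expansion is a morphism of $F$-algebras $\xi\colon K\to\Omega[[u]]$, whose values converge for $|u|<1$ and satisfy
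\[\xi(f)(0)=f,\qquad\xi(df)=\vartheta\,\xi(f),\qquad\text{where }\vartheta=(1+u)\du.\]

Let $M$ be a differential module of dimension $n$ over $K$. The horizontal elements $h$ of $M\otimes_{K,\xi}\Omega[[u]]$ form an $\Omega$-vector space of dimension $n$. Let $R(h)$ be the minimum of $1$ and the radius of convergence of $h$. The $i$th \emph{spectral radius} of $M$ is the supremum of the $R\leq1$ for which $\{h;\ R(h)\geq R\}$ has dimension at least $n-i+1$. In particular, if $R(h)=R$ for all $h\neq0$, then all the spectral radii are equal to $R$.

The next two lemmas are classical; compare \cite[\S1.4]{KX10} and \cite[Chapter~IV]{DGS94}. We write $\binom Sk=S(S-1)\cdots(S-k+1)/k!$.

\begin{Lem}\label{lem:taylor}
For every horizontal $h\neq0$, there is a nonzero $K$-linear map $\psi\colon M^*\to\Omega$ such that
\[R(h)=\min\Bigl(1,\ \liminf_{k\to\infty}\bigl\lVert\psi\circ\tbinom{\nabla^*}{k}\bigr\rVert^{-1/k}\Bigr).\]
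\end{Lem}

\begin{proof}
For $g\in M^*$, put $h_g=\langle g,h\rangle\in\Omega[[u]]$ and $\psi(g)=h_g(0)$. As $h$ is horizontal, $\vartheta h_g=h_{\nabla^*g}$. Since $\binom\vartheta k=\frac{(1+u)^k}{k!}(\du)^k$, Taylor's formula reads
\[h_g=\sum_{k\geq0}\psi\bigl(\tbinom{\nabla^*}{k}g\bigr)u^k.\]
Hence $\psi\neq0$. For $R\leq1$, the section $h$ converges on $|u|<R$ if and only if every $h_g$ does. By the Banach--Steinhaus theorem, this holds if and only if the sequence $\nor{\psi\circ\binom{\nabla^*}{k}}s^k$ is bounded for each $s<R$.
\end{proof}

\begin{Lem}\label{lem:binom}
If $w\in\AF$ and $r(w)>0$, then $\lim_k|\binom Sk(w)|^{-1/k}=\cR(\delta(w))$.
\end{Lem}

\begin{proof}
The function $j\mapsto|w-j|$ on $\ZZ$ is periodic, so it attains its infimum $\rho=\delta(w)>0$ at some $j_0$. By the ultrametric inequality, $|w-j|=\max(\rho,|j-j_0|)$. Let $n$ be as in \eqref{eq:R}, and $q=p^n$. The function has period $q$, and its product over one period is
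\[\rho\,|(q-1)!|=\rho\,|p|^{-n}\omega^{q-1}.\]
Since $|k!|^{1/k}\to\omega$, the limit is $\omega(\rho|p|^{-n}\omega^{q-1})^{-1/q}=\cR(\rho)$.
\end{proof}

\section{Differential modules with respect to a small derivation}\label{sec:small}

\begin{conv}
Throughout this section $l$ is fixed, $\epsilon=|p|^l$, $\tau=\tau_l$, and $L$ is $K_l$ or $L_l$. Differential modules are taken over $(L,d)$, where $d$ has norm at most $\epsilon$.
\end{conv}

\subsection{Modules concentrated at a point}
A norm on $V$ is \emph{diagonal} if $\nor{\sum g_ie_i}=\max|g_i|\,\nor{e_i}$ for some basis $(e_i)$. Given such a basis, let $G$ be the $L$-linear map with $Ge_i=\nabla e_i$. The difference $\nabla-G$ applies $d$ to the coordinates, so $\nor{\nabla-G}\leq\epsilon$.

A \emph{similitude of ratio $\rho>0$} is an $F$-linear bijection of a Banach space that multiplies all norms by $\rho$. By the geometric series, it remains one after adding an operator of norm less than $\rho$.

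\begin{Defi}\label{def:conc}
Let $w=x_{c,r}$ with $r\geq\epsilon$. A differential module $V$ is \emph{concentrated at $w$} if it has a diagonal norm such that, for every $a\in F$:
\begin{itemize}
\item $\nor{\nabla-a}\leq|w-a|$;
\item if $|w-a|>\epsilon$, then $\nabla-a$ is a similitude of ratio $|w-a|$.
\end{itemize}
\end{Defi}

These conditions are unaffected when an operator of norm at most $\epsilon$ is added to $\nabla$. In particular, they hold for $\nabla$ if and only if they hold for $G$.

\begin{Lem}\label{lem:conc}
Let $V$ and $V'$ be nonzero modules, concentrated at $w$ and $w'$ respectively.
\begin{enumerate}
\item We have $\tau(\Sigma(V))=\{w\}$.
\item For $a\in F$, the module $(V,\nabla+a)$ is concentrated at $w+a$. The dual $V^*$ is concentrated at $-w$.
\item If $w=w'$, every extension of $V$ by $V'$ is concentrated at $w$.
\item If $w\neq w'$, every morphism $V\to V'$ is zero, and every extension of $V$ by $V'$ splits.
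\end{enumerate}
\end{Lem}

\begin{proof}
(1) For $z\in\Sigma(V)$ and $a\in F$, \eqref{eq:geom} gives $\max(\epsilon,|z-a|)=|w-a|$.

(2) The first claim is clear. In the dual basis, $G$ is replaced by minus its transpose, and transposition preserves operator norms and inverses.

(3) As a vector space, the extension is $V'\oplus V$. Its connection is the direct sum connection plus an $L$-linear map $B\colon V\to V'$. Multiply the norm of $V$ by a constant large enough that $\nor B\leq\epsilon$, and take the maximum norm on $V'\oplus V$.

(4) Consider the operator $\Phi(X)=\nabla'\circ X-X\circ\nabla$ on $\Hom_L(V,V')$, equipped with the operator norm. Choose $a\in F$ with $|w-a|\neq|w'-a|$, and let $\rho>\epsilon$ be the larger of the two numbers. In terms of matrices,
\[\Phi(X)=(G'-a)X-X(G-a)+dX.\]
As an operator in $X$, one of the first two terms is a similitude of ratio $\rho$, and the two remaining terms have norm less than $\rho$. So $\Phi$ is bijective. Injectivity is the first claim. If $\sigma$ is an $L$-linear section of an extension, then $\nabla\sigma-\sigma\nabla=\Phi(X)$ for some $X$, and $\sigma-X$ is a section that commutes with the connections.
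\end{proof}

\subsection{Counting the roots of a differential polynomial}
For $a\in F$ and $s>\epsilon$, we put
\[V^*_{a,s}=\bigl\{\psi\in V^*;\ \sup_k s^{-k}\nor{\psi\circ(\nabla-a)^k}<\infty\bigr\}.\]
The formula $\nabla^*\psi=d\circ\psi-\psi\circ\nabla$ shows that this is a differential submodule of $V^*$.

\begin{Lem}\label{lem:count}
Let $P$ be a polynomial associated to $V$, and suppose that no root $\lambda$ of $P$ satisfies $|\lambda-a|=s$. Then $\dim V^*_{a,s}$ is the number of roots with $|\lambda-a|\leq s$.
\end{Lem}

\begin{proof}
We may assume that $a=0$. Let $P=\sum_{i=0}^nf_iS^i$ come from the cyclic vector $v$. To $\psi\in V^*$ we attach the sequence $y_k=\psi(\nabla^kv)$. Applying $\psi\circ\nabla^k$ to $\sum f_i\nabla^iv=0$ gives
\begin{equation}\label{eq:rec}
\sum_{i=0}^n\sum_{m=0}^k\binom km d^m(f_i)\,y_{k-m+i}=0\qquad(k\geq0).
\end{equation}
A solution of \eqref{eq:rec} is determined by $y_0,\dots,y_{n-1}$, so $V^*$ is identified with the space of all solutions. Put $\nor y=\sup_k|y_k|s^{-k}$. The Leibniz rule and $\epsilon<s$ give $|\psi(\nabla^k(g\nabla^iv))|\leq|g|\,s^{k+i}\nor y$ for $g\in L$. Hence $\psi\in V^*_{0,s}$ if and only if $\nor y<\infty$.

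Let $j$ be the number of roots with $|\lambda|\leq s$. No root has absolute value $s$, so $|f_i|s^i<|f_j|s^j$ for all $i\neq j$. Therefore
\[\kappa=\max\Bigl(\frac\epsilon s,\ \max_{i\neq j}\frac{|f_i|s^i}{|f_j|s^j}\Bigr)<1.\]
Rewrite \eqref{eq:rec} as
\[y_{k+j}=-f_j^{-1}\sum_{(i,m)\neq(j,0)}\binom km d^m(f_i)\,y_{k-m+i}\qquad(k\geq0).\]
The right-hand side is linear in $y$, and its absolute value is at most $\kappa s^{k+j}\nor y$. So this is the fixed point equation of a contraction on the complete space of sequences with $\nor y<\infty$ and prescribed $y_0,\dots,y_{j-1}$. It has exactly one solution for each choice of these $j$ terms. Thus $\dim V^*_{0,s}=j$.
\end{proof}

\subsection{Decomposition into concentrated modules}

\begin{Pro}\label{pro:simple}
Every simple differential module is concentrated at a point.
\end{Pro}

\begin{proof}
Let $V$ be simple of dimension $n$, with cyclic vector $v$ and polynomial $P$. The dual is simple too, so each $V^*_{a,s}$ has dimension $0$ or $n$. By Lemma~\ref{lem:count}, for each $a\in F$ the number $\max(\epsilon,|\lambda-a|)$ is the same for all roots $\lambda$ of $P$. In other words, $w=\tau(\pi(\lambda))$ does not depend on $\lambda$. By Lemma~\ref{lem:type}, we can write $w=x_{c,r}$ with $r\geq\epsilon$.

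Give $V$ the diagonal norm with basis $e_i=(\nabla-c)^iv$ and $\nor{e_i}=r^i$, for $0\leq i<n$. Then $G-c$ is the companion matrix of $P(S+c)$. The roots of this polynomial have absolute value at most $r$, so its coefficient of $S^i$ has absolute value at most $r^{n-i}$. Hence $\nor{G-c}\leq r$, and
\[\nor{G-a}\leq\max(r,|c-a|)=|w-a|\qquad(a\in F).\]
If $|w-a|>\epsilon$, then $|\det(G-a)|=|P(a)|=|w-a|^n$. Cramer's rule gives
\[\nor{(G-a)^{-1}}\leq\frac{\nor{G-a}^{n-1}}{|\det(G-a)|}\leq|w-a|^{-1}.\]
Together, the two bounds say that $G-a$ is a similitude of ratio $|w-a|$.
\end{proof}

\begin{Theo}\label{thm:dec}
Every differential module is a direct sum $V=\bigoplus_wV(w)$, where $V(w)$ is concentrated at $w$ and is zero for all but finitely many $w$. Moreover:
\begin{enumerate}
\item $V(w)\neq0$ if and only if $w\in\tau(\Sigma(V))$;
\item every morphism $V\to V'$ maps $V(w)$ into $V'(w)$;
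\item for any polynomial $P$ associated to $V$, exactly $\dim V(w)$ roots $\lambda$ of $P$ satisfy $\tau(\pi(\lambda))=w$.
\end{enumerate}
\end{Theo}

\begin{proof}
We argue by induction on $\dim V$. Let $W\subset V$ be a simple submodule. It is concentrated at some $w_0$ by Proposition~\ref{pro:simple}. Write $V/W=\bigoplus U(w)$. By Lemma~\ref{lem:conc}(3), the preimage $V(w_0)$ of $U(w_0)$ is concentrated at $w_0$. By Lemma~\ref{lem:conc}(4), each $U(w)$ with $w\neq w_0$ lifts isomorphically to a submodule $V(w)$ of $V$. This gives the decomposition. Assertions (1) and (2) follow from \eqref{eq:sum} and Lemma~\ref{lem:conc}(1),(4).

For (3), we compare two finite multisets: the points $\tau(\pi(\lambda))$, and the points $w$ with multiplicity $\dim V(w)$. Definition~\ref{def:conc} gives
\[V^*_{a,s}=\bigoplus_{|w-a|\leq s}V(w)^*.\]
By Lemma~\ref{lem:count}, the two multisets have the same number of elements in $D^+(a,s)$ for all but finitely many $s>\epsilon$. By right continuity in $s$, this holds for all $s\geq\epsilon$. If they were different, we could choose a point $x_{c,r}$ at which their multiplicities differ, with $r$ minimal. All other points of $D^+(c,r)$ have smaller radius, so the two counts in this disk would differ. This is a contradiction.
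\end{proof}

\section{Proofs of the main results}\label{sec:main}

Differential modules are now taken over $(K,d)$. We apply Section~\ref{sec:small} to them after restriction of scalars to $L_l$ or $K_l$.

\subsection{The shape of the spectrum}

\begin{Pro}\label{pro:orbit}
The spectrum of a nonzero indecomposable module $M$ is a single $\ZZ_p$-orbit.
\end{Pro}

\begin{proof}
Since $\nabla(tm)=t(\nabla+N)m$, multiplication by $t$ is an isomorphism from $(M,\nabla+N)$ to $(M,\nabla)$. Hence $\Sigma(M)+N=\Sigma(M)$. Choose $z\in\Sigma(M)$. The spectrum is closed and $N\ZZ$ is dense in $\ZZ_p$, so $z+\ZZ_p\subset\Sigma(M)$.

Fix $l$, and write $M=\bigoplus M(w)$ over $L_l$. By Lemma~\ref{lem:conc}(2) and Theorem~\ref{thm:dec}(2), the same isomorphism gives
\[tM(w)\subset M(w+N).\]
So the sum of the $M(w)$ over any $\ZZ$-orbit of points $w$ is a differential submodule over $L_l[t]=K$. As $M$ is indecomposable, only one orbit occurs. By Theorem~\ref{thm:dec}(1), this means that $\tau_l(\Sigma(M))\subset\tau_l(z)+\ZZ$. This holds for every $l$, so $\Sigma(M)\subset z+\ZZ_p$ by Lemma~\ref{lem:sep}.
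\end{proof}

\subsection{From the spectrum to the spectral radii}

\begin{Pro}\label{pro:radii}
If $\Sigma(M)=z+\ZZ_p$, then all the spectral radii of $M$ are equal to $\cR(\delta(z))$.
\end{Pro}

\begin{proof}
Let $h\neq0$ be horizontal, and let $\psi$ be given by Lemma~\ref{lem:taylor}. Fix $l$, and write $M=\bigoplus M(w)$ over $L_l$. Here $w$ runs through the finite set $\tau_l(z)+\ZZ$, so that $\delta(-w)=\max(|p|^l,\delta(z))$.

The trace of $K/L_l$ is nondegenerate and commutes with $d$. Composition with it therefore identifies $M^*$, as a differential module over $L_l$, with
\[\Hom_{L_l}(M,L_l)=\bigoplus_wM(w)^*.\]
By Lemma~\ref{lem:conc}(2), $M(w)^*$ is concentrated at $-w$. Give $M^*$ the maximum of the corresponding norms; the formula of Lemma~\ref{lem:taylor} is the same for all equivalent norms. Let $\psi_w$ be the restriction of $\psi$ to $M(w)^*$. Applying Definition~\ref{def:conc} to each factor $\nabla^*-j$, we get
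\[\bigl\lVert\psi\circ\tbinom{\nabla^*}k\bigr\rVert\leq\max_w\ \nor{\psi_w}\cdot\bigl|\tbinom Sk(-w)\bigr|.\]
Equality holds if $\delta(z)>|p|^l$, because every factor is then a similitude of each $M(w)^*$. Lemmas~\ref{lem:taylor} and~\ref{lem:binom} now give
\[R(h)\geq\cR\bigl(\max(|p|^l,\delta(z))\bigr),\qquad\text{with equality if }\delta(z)>|p|^l.\]
If $\delta(z)>0$, we conclude by taking $l$ large. If $\delta(z)=0$, then $R(h)\geq\omega^{1/p^l}$ for every $l$, so $R(h)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M$ as a direct sum of indecomposable modules, and collect those with the same spectrum. By Proposition~\ref{pro:orbit} and \eqref{eq:sum}, this gives the orbits in (i) and the decomposition in (ii).

Suppose that $z_i\notin F$, and let $|p|^l<r(z_i)$. Let $P$ be associated to $M_{z_i}$ over $K_l$. By Theorem~\ref{thm:dec}(1),(3), the image under $\tau_l\circ\pi$ of the set of roots of $P$ is $\tau_l(z_i+\ZZ_p)=z_i+\ZZ_p$. By \eqref{eq:big}, its image under $\pi$ is the same set. Lemma~\ref{lem:type} then shows that $z_i$ has the same type as $x$. This proves (i) and (iv).

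Let $M=\bigoplus M'_{z_i}$ be a second decomposition as in (ii), and let $i\neq j$. For large $l$, the sets $\tau_l(z_i)+\ZZ$ and $\tau_l(z_j)+\ZZ$ are disjoint by Lemma~\ref{lem:sep}. By Theorem~\ref{thm:dec}(1),(2), the projection $M_{z_i}\to M'_{z_j}$ is zero. Hence $M_{z_i}\subset M'_{z_i}$, and equality follows by symmetry. This proves (ii).

Finally, the spectrum of $(M_{z_i},\nabla-a)$ is $x_{c_i-a,r_i}+\ZZ_p$, and $\delta(x_{c_i-a,r_i})=\max(r_i,\delta(a-c_i))$. So (iii) follows from Proposition~\ref{pro:radii}.
\end{proof}

\begin{rem}\label{rem:items}
The ten items of \cite[Theorem~1.3]{Azz23} are obtained as follows. The points called $a_j$ there are our $z_i$ with $r_i=0$.
\begin{itemize}
\item Items (1)--(3) are (i) and (ii). A set of representatives has minimal cardinality exactly when it contains one point of each orbit.
\item Item (5) counts the points of an orbit. We have $x_{c+j,r}=x_{c,r}$ if and only if $|j|\leq r$. So for $r>0$, the orbit of $x_{c,r}$ consists of the $p^n$ distinct points $x_{c+j,r}$ with $0\leq j<p^n$, where $n\in\NN$ is minimal such that $|p|^n\leq r$.
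\item Item (6) is (iv) with $l=0$. Item (7) is (iv) with $|p|^l<r_i\leq|p|^{l-1}$, its special case $r_i=|p|^{l-1}$ being covered by the count just given.
\item Items (4) and (8)--(10) are (iii). Indeed, $\delta(a-c_i)\leq r_i$ exactly when $a\in D^+(c_i+j,r_i)$ for some $j\in\ZZ_p$. The common value of the radii is $\cR(r_i)$ in that case, which is $1$ when $r_i=0$. Otherwise it is $\cR(\delta(a-c_i))$, which is $\omega/|a-c_i|$ when $r_i\geq1$.
\end{itemize}
\end{rem}

\subsection{Approximation of the connection}
Let $\mu_l(M)$ be the multiset in which $w$ has multiplicity $\dim_{K_l}M(w)$, for the decomposition of $M$ over $K_l$. By Theorem~\ref{thm:dec}, it is additive in direct sums, its support is $\tau_l(\Sigma(M))$, and it can be computed from any associated polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Fix $l$ and a cyclic vector $v$ of $(M,\nabla)$ over $K_l$, with polynomial $P$. We have $\nabla_k^iv\to\nabla^iv$ for each $i$. So for $k$ large, $v$ is cyclic for $\nabla_k$, and its polynomial $P_k$ tends to $P$. By continuity of roots, the roots of $P_k$ can eventually be matched with those of $P$ to within $|p|^l$. Theorem~\ref{thm:dec}(3) gives
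\begin{equation}\label{eq:mu}
\mu_l(M,\nabla_k)=\mu_l(M,\nabla)\qquad\text{for all $k$ large enough in terms of $l$.}
\end{equation}

By Lemma~\ref{lem:sep}, we can choose $l$ so that the sets $O_i=\tau_l(z_i)+\ZZ$ are pairwise disjoint, and $|p|^l<r_i$ whenever $r_i>0$. For $k$ as in \eqref{eq:mu}, decompose $(M,\nabla_k)$ by Theorem~\ref{thm:main}. The spectrum of each summand is mapped by $\tau_l$ onto one of the $O_i$. Let $M_{k,i}$ be the sum of the summands that correspond to $O_i$. Restricting \eqref{eq:mu} to $O_i$ gives $\mu_l(M_{k,i})=\mu_l(M_{z_i})$. This proves (i), and also (ii) by \eqref{eq:big}.

For (iii), choose $l'\geq l$ with $|p|^{l'}<\eta$, and take $k$ so large that \eqref{eq:mu} holds for $l'$ as well. If $y\in\Sigma(M_{k,i})$, then $\tau_{l'}(y)\in\tau_{l'}(z_{i'})+\ZZ$ for some $i'$. Applying $\tau_l$ shows that $i'=i$. Hence $|y-c_i-j|\leq|p|^{l'}<\eta$ for some $j\in\{0,\dots,p^{l'}-1\}$.
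\end{proof}

\end{document}
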